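\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\UD}{\mathbb D}
\newcommand{\UC}{\partial\mathbb D}
\newcommand{\UH}{\mathbb H}
\newcommand{\Real}{\mathbb R}
\newcommand{\U}{\mathfrak U}
\newcommand{\anglim}{\angle\lim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Value regions with many boundary fixed points]{Value regions of univalent self-maps with any number of boundary fixed points}
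\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact value region of $f\mapsto f(z_0)$ over the univalent self-maps of the unit disk with a given Denjoy--Wolff point, interior or boundary, and a given finite or countable set of further boundary regular fixed points with given angular derivatives. The region is described by one matrix inequality. The case of a boundary Denjoy--Wolff point and one further fixed point is a theorem of Gumenyuk and Prokhorov. For finitely many points we also describe the extremal functions, and we prove a Pick-type criterion for the problem in which the Denjoy--Wolff point is not specified.
\end{abstract}

\maketitle

\section{Introduction}

By Julia's Lemma, a holomorphic self-map of the unit disk $\UD$ that fixes a boundary point with finite angular derivative cannot move interior points freely. Univalent maps with several such points obey much stronger restrictions. Their study goes back to Cowen and Pommerenke~\cite{CP} and was continued, among other works, in \cite{AV,CDG,FLSV,Gor,GP,PV}.

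A point $\sigma\in\UC$ is a \textsl{boundary regular fixed point} of a holomorphic map $f\colon\UD\to\UD$ if the angular limit $f'(\sigma):=\anglim_{z\to\sigma}(f(z)-\sigma)/(z-\sigma)$ exists and is finite. Unless $f$ is the identity, it has exactly one fixed point $\tau\in\overline\UD$ with $|f'(\tau)|\le1$, its \textsl{Denjoy--Wolff point}. The other boundary regular fixed points satisfy $f'(\sigma)>1$, and there are at most countably many of them~\cite{CP}.

Gumenyuk and Prokhorov~\cite{GP} found the set of values $f(z_0)$ for univalent self-maps with $\tau\in\UC$ and \emph{one} further fixed point with a given angular derivative. Here we remove both restrictions. Let $J=\{1,\dots,n\}$ or $J=\{1,2,\dots\}$. Fix $\tau\in\overline\UD$, distinct points $\sigma_j\in\UC\setminus\{\tau\}$ and numbers $T_j>0$, $j\in J$. Denote by $\U(T)$ the class of holomorphic maps $f\colon\UD\to\UD$ such that:
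\begin{itemize}
\item[(a)] $f$ is univalent;
\item[(b)] $\tau$ is the Denjoy--Wolff point of $f$;
\item[(c)] each $\sigma_j$ is a boundary regular fixed point of $f$, with $f'(\sigma_j)=e^{T_j}$.
\end{itemize}

After conjugation by an automorphism, either $\tau=1$ (\textsl{Case B}) or $\tau=0$ (\textsl{Case I}). For $\zeta=x+iy$ in the upper half-plane $\UH$ put
\begin{align*}
&\text{Case B:}&\Pi(\zeta)&:=\frac{\zeta-i}{\zeta+i},&\chi(\zeta)&:=\frac1\zeta,& m(y)&:=\sqrt y,\\
&\text{Case I:}&\Pi(\zeta)&:=e^{i\zeta},&\chi(\zeta)&:=\frac12\cot\frac\zeta2,& m(y)&:=\frac1{2\pi}\int_0^{2\pi}\psi(x+iy)\,dx,
\end{align*}
where $\psi:=\sqrt{-\im\chi}$ in both cases. Choose $s_j\in\Real$ with $\Pi(s_j)=\sigma_j$. Every $f\in\U(T)$ has a unique lift $\hat f\colon\UH\to\UH$, $\Pi\circ\hat f=f\circ\Pi$, with angular limit $s_1$ at~$s_1$. Set
$$
u(x+iy):=\frac1{m(y)}\int_0^x\psi(\xi+iy)\,d\xi,\qquad \psi_j(\zeta):=\psi(\zeta-s_j),\qquad u_j(\zeta):=u(\zeta-s_j),
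$$
and define $h$ and $g_{jk}$, up to additive constants, by $dh=dy/m^2$ and
\begin{equation}\label{g}
dg_{jk}=m^2\big((\partial_xu_j\,\partial_xu_k-\partial_yu_j\,\partial_yu_k)\,dy-(\partial_xu_j\,\partial_yu_k+\partial_yu_j\,\partial_xu_k)\,dx\big).
\end{equation}
This form is closed, see Lemma~\ref{closed}. In Case I the functions $m$ and $u$ are elliptic integrals. In Case B everything is elementary:
\begin{equation}\label{elem}
h=\log y,\qquad u_j=\arsinh\frac{x-s_j}{y},\qquad g_{jk}=\log y+2\log\cosh\frac{u_j+u_k}2 .
\end{equation}
For two points $\zeta_0=x_0+iy_0$ and $\zeta_1=x_1+iy_1$ of $\UH$ we write $[\phi]:=\phi(\zeta_1)-\phi(\zeta_0)$. If $y_1>y_0$, let $Q=Q(\zeta_0,\zeta_1)$ be the symmetric matrix with entries
$$
Q_{jk}:=[g_{jk}]+\frac{[u_j]\,[u_k]}{[h]},\qquad j,k\in J.
$$
The notation $A\succeq0$ means that all finite principal submatrices of $A$ are positive semidefinite.

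\begin{theorem}\label{main}
For every $\zeta_0\in\UH$, the set $\{\hat f(\zeta_0)\colon f\in\U(T)\}$ is equal to
$$
V(\zeta_0,T):=\big\{\zeta_1\colon\ \im\zeta_1>\im\zeta_0,\ \ \diag(T_j)-Q(\zeta_0,\zeta_1)\succeq0\big\}.
$$
Hence for every $z_0=\Pi(\zeta_0)\in\UD\setminus\{\tau\}$, the value region of $f\mapsto f(z_0)$ over $\U(T)$ is $\Pi\big(V(\zeta_0,T)\big)$.
\end{theorem}

\begin{remark}
Consider Case B with $n=1$ and $\sigma_1=-1$. Write $\zeta=ie^{\ell}$, so that $\ell=\log\frac{1+z}{1-z}$, and put $X:=[\re\ell]$, $B_\pm:=[\log(1\pm\sin\im\ell)]$. Then
$$
[h]=X+\tfrac12(B_-+B_+),\qquad [g_{11}]=X-\tfrac12(B_-+B_+),\qquad [u_1]=\tfrac12(B_--B_+).
$$
So $V(\zeta_0,T)$ is given by $\zeta_1\ne\zeta_0$, $B_\pm\ge-T_1/2$ and $(X-T_1/2)^2\le(B_-+T_1/2)(B_++T_1/2)$. This is \cite[Theorem~1]{GP}.

For $n=2$ the condition reads $T_1\ge Q_{11}$, $(T_1-Q_{11})(T_2-Q_{22})\ge Q_{12}^2$. We shall see that all $Q_{jk}$ are positive. Thus the region is strictly smaller than the intersection of the two one-point regions.
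\end{remark}

Next we describe the boundary of the region and the extremal functions. For finite $J$, let $\Lambda(\zeta_1)$ be the Perron eigenvalue of the positive matrix $(Q_{jk}/T_j)$ and let $a=(a_j)$ be a positive eigenvector. Then $V(\zeta_0,T)=\{\Lambda\le1\}$. We call $\zeta_1$ \textsl{exceptional} if we are in Case B and $\sum_ja_j[u_j]=0$.

\begin{theorem}\label{extremal}
Let $J=\{1,\dots,n\}$.
\begin{itemize}
\item[(i)] $V(\zeta_0,T)\cup\{\zeta_0\}$ is the closure of a Jordan domain. Its boundary consists of $\zeta_0$ and the real-analytic open arc $\Gamma:=\{\Lambda=1\}$.
\item[(ii)] For each $\zeta_1\in\Gamma$ there is exactly one $f\in\U(T)$ with $\hat f(\zeta_0)=\zeta_1$. It maps $\UD$ onto $\UD$ minus pairwise disjoint analytic slits orthogonal to $\UC$. There are $n-1$ slits if $\zeta_1$ is exceptional, and $n$ slits otherwise.
\item[(iii)] In Case B, the additional condition $f'(\tau)=1$ removes from $V(\zeta_0,T)$ precisely the exceptional points of~$\Gamma$.
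\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $f\colon\UD\to\UD$ be univalent, with Denjoy--Wolff point $\tau$ and boundary regular fixed points $\sigma_1,\dots,\sigma_n$, and let $\hat f(\zeta_0)=\zeta_1$. Then for all $a_1,\dots,a_n>0$,
$$
\sum_ja_j^2\log f'(\sigma_j)\ \ge\ \sum_{j,k}Q_{jk}(\zeta_0,\zeta_1)\,a_ja_k .
$$
For any such $a_j$ and any $\zeta_0,\zeta_1\in\UH$ with $y_1>y_0$, equality holds for exactly one~$f$.
\end{corollary}

One can also leave the Denjoy--Wolff point unspecified. Let $z_0,w_0\in\UD$, let $\sigma_1,\dots,\sigma_n\in\UC$ be distinct, and let $T_1,\dots,T_n$ now be arbitrary real numbers. We ask for a univalent $f\colon\UD\to\UD$ with boundary regular fixed points $\sigma_j$ such that
\begin{equation}\label{P}
f(z_0)=w_0,\qquad f'(\sigma_j)\le e^{T_j},\quad j=1,\dots,n.
\end{equation}
Let $\mathcal P$ be the Poisson kernel and $\omega$ the harmonic measure of $\UD$. Choose a point $\sigma_*\in\UC$ different from all $\sigma_j$, and let $I_{jk}$ be the arc between $\sigma_j$ and $\sigma_k$ that avoids $\sigma_*$. Define the matrix $M$ by
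$$
M_{jj}:=T_j+\log\frac{\mathcal P(w_0,\sigma_j)}{\mathcal P(z_0,\sigma_j)},\qquad
M_{jk}:=\log\frac{\tan\frac\pi2\omega(w_0,I_{jk})}{\tan\frac\pi2\omega(z_0,I_{jk})}\quad(j\ne k).
$$
Passing to the complementary arc changes the sign of $M_{jk}$. Hence another choice of $\sigma_*$ only conjugates $M$ by a matrix $\diag(\pm1)$.

\begin{theorem}\label{pick}
\begin{itemize}
\item[(i)] If problem \eqref{P} has a solution, then $M\succeq0$.
\item[(ii)] If all $T_j\ge0$, the converse holds as well. If all $T_j>0$ and $M$ is positive definite, there is a solution with $f'(\sigma_j)=e^{T_j}$ for all $j$.
\item[(iii)] For every $n\ge3$ and every $T_1<0$, the remaining data can be chosen so that $M$ is positive definite and \eqref{P} has no solution.
\end{itemize}
\end{theorem}

Thus the criterion $M\succeq0$ does not extend to a prescribed value $f'(\tau)<1$ together with two or more further fixed points. We do not determine the value region in that situation.

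Like \cite{GP}, we rely on the parametric representation of univalent self-maps with boundary fixed points, due to Goryainov~\cite{Gor} for one interior and one boundary point and to Gumenyuk \cite{G1,G2} in general. Goryainov used it to find the value region of $f'(0)$ in Case I with $n=1$. Contreras, D\'\i az-Madrigal and Gumenyuk~\cite{CDG} solved the infinitesimal version of our problem for finitely many points, see Lemma~\ref{herg} below, and used the parametric representation to reprove the Cowen--Pommerenke inequalities. Our contribution is to integrate their inequality exactly along a trajectory. This is done by the identity of Lemma~\ref{key}, which takes the place of the Pontryagin maximum principle used in~\cite{GP}.

Sharp estimates involving several angular derivatives have also been obtained from inequalities of Grunsky type and from moduli of digons, see \cite{AV,CP,FLSV,PV}. Part (i) of Theorem~\ref{pick} belongs to this circle of ideas; the main content of that theorem is the converse.

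\section{Holomorphic self-maps and infinitesimal generators}

We recall some standard facts, see \cite{Abate,BCD}. By the Julia--Wolff--Carath\'eodory Theorem, $\sigma\in\UC$ is a boundary regular fixed point of a holomorphic self-map $f$, with $f'(\sigma)\le e^T$, if and only if
\begin{equation}\label{julia}
\frac{|f(z)-\sigma|^2}{1-|f(z)|^2}\le e^T\,\frac{|z-\sigma|^2}{1-|z|^2}\qquad\text{for all }z\in\UD.
\end{equation}

\begin{remark}\label{compact}
If \eqref{P} is solvable with $T_j+\varepsilon$ in place of $T_j$ for every $\varepsilon>0$, then it is solvable for $\varepsilon=0$. Indeed, a limit function of the solutions takes $z_0$ to $w_0$ and satisfies \eqref{julia} at each $\sigma_j$ with $T=T_j$. In particular it is not constant, and hence it is univalent.
\end{remark}

The Cowen--Pommerenke inequality~\cite{CP} states that if $f$ is univalent, $\tau\in\UC$, $f'(\tau)<1$, and $\sigma_1,\dots,\sigma_n\neq\tau$ are boundary regular fixed points, then
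\begin{equation}\label{CPineq}
\sum_j\frac1{\log f'(\sigma_j)}\le\frac1{|\log f'(\tau)|}.
\end{equation}

The infinitesimal generators of one-parameter semigroups in $\UD$ form a convex cone. By the Berkson--Porta formula, they are the functions
\begin{equation}\label{BP}
(\tau-z)(1-\overline\tau z)\,p(z),\qquad \tau\in\overline\UD,\quad p\text{ holomorphic},\quad\re p\ge0.
\end{equation}
For our fixed $\tau$, the substitution $z=\Pi(\zeta)$ turns the fields \eqref{BP} into the holomorphic fields $G$ on $\UH$ with $\im G\ge0$, which in Case I are also required to be $2\pi$-periodic. Denote this class by $\mathcal G$.

Let $G\in\mathcal G$ and $\im G>0$. By the Herglotz representation,
\begin{equation}\label{atom}
\im\frac{-1}{G(\zeta)}=by+\int_\Real\frac{y\,d\mu(s)}{|\zeta-s|^2},\qquad \mu(\{s\})=\anglim_{\zeta\to s}\frac{\zeta-s}{G(\zeta)},
\end{equation}
with a unique $b\ge0$ and a unique positive measure $\mu$. The function $\psi_j^2$ corresponds in this way to a unit mass at $s_j$ in Case B, and to unit masses at the points of $s_j+2\pi\mathbb Z$ in Case I. The next lemma is a form of Goryainov's representation of generators, as refined in~\cite{CDG}.

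\begin{lemma}\label{herg}
Let $G\in\mathcal G$, $G\not\equiv0$, and let the limits $\lambda_j:=\anglim_{\zeta\to s_j}G(\zeta)/(\zeta-s_j)$, $j=1,\dots,n$, exist and be finite. Then $\im G>0$, $\lambda_j>0$, and
\begin{equation}\label{inf}
\frac{\im G}{|G|^2}\ge\sum_{j=1}^n\frac{\psi_j^2}{\lambda_j}\qquad\text{in }\UH.
\end{equation}
If equality holds at one point, then $1/G-\sum_j\chi(\cdot-s_j)/\lambda_j$ is a real constant.
\end{lemma}

\begin{proof}
Since $G$ has angular limit $0$ at $s_1$, it is not constant, so $\im G>0$. By \eqref{atom}, $\lambda_j\,\mu(\{s_j\})=1$, and in Case I the measure $\mu$ is periodic. This gives \eqref{inf}. The last assertion follows from the minimum principle.
\end{proof}

\section{Parametric representation}

A \textsl{Herglotz vector field} is a function $H(z,t)$ on $\UD\times[t_0,t_1]$ that is measurable in $t$, is an infinitesimal generator for a.e.\ $t$, and is bounded on each compact subset of $\UD$ by an integrable function of $t$. The problem $\dot w=H(w,t)$, $w(t_0)=z$, then has a unique solution on $[t_0,t_1]$. We call $z\mapsto w(t_1)$ the \textsl{end map} of $H$. The following statement combines \cite[Theorem~1 and Remark~2.1]{G2}, see also~\cite{G1}, with \cite[Theorem~1.1]{BCDG}.

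\begin{result}\label{param}
Let $F\subset\UC$ be finite. The univalent self-maps $f$ of $\UD$ for which all points of $F$ are boundary regular fixed points are exactly the end maps of the Herglotz vector fields $H$ such that, for each $\sigma\in F$, the limit
$$\lambda(\sigma,t):=\anglim_{z\to\sigma}\frac{H(z,t)}{z-\sigma}$$
exists for a.e.\ $t$ and is integrable in $t$. This limit is real, and $\log f'(\sigma)=\int_{t_0}^{t_1}\lambda(\sigma,t)\,dt$.

Let $\tau\in\overline\UD\setminus F$. Then $f$ is the identity or has Denjoy--Wolff point $\tau$ if and only if, in addition, $H(\cdot,t)$ can be taken of the form \eqref{BP} with this $\tau$ for a.e.\ $t$.
\end{result}

\begin{definition}
A function $G$ on $\UH\times[t_0,t_1]$ is a \textsl{$T$-admissible field} if it is measurable in $t$, is bounded on each compact subset of $\UH$ by an integrable function of $t$, satisfies $G(\cdot,t)\in\mathcal G$ for a.e.\ $t$, and if for each $j\in J$ the limit $\lambda_j(t):=\anglim_{\zeta\to s_j}G(\zeta,t)/(\zeta-s_j)$ exists a.e.\ and has integral $T_j$.
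\end{definition}

\begin{remark}\label{adm}
By Theorem~\ref{param}, applied to each $\sigma_j$ separately, the end map of a $T$-admissible field is $\hat f$ for some $f\in\U(T)$. If $J$ is finite, every $f\in\U(T)$ arises in this way. In Case I the end map is the correctly normalized lift, because the field is also admissible in the sense of Case B, so that its end map fixes~$s_1$.
\end{remark}

The extremal functions will come from fields of the following kind.

\begin{proposition}\label{slits}
Let $J=\{1,\dots,n\}$ and let $G=1/R$ be a $T$-admissible field with
$$
R(w,t)=c(t)+\sum_{j=1}^n\frac{\chi(w-s_j)}{\lambda_j(t)},
$$
where $c$ and $\lambda_j>0$ are real-valued and real-analytic on $[t_0,t_1]$. In Case B assume that $c$ vanishes either nowhere or identically. Then the corresponding $f$ maps $\UD$ onto $\UD$ minus $N$ pairwise disjoint analytic slits orthogonal to $\UC$. Here $N=n-1$ in Case B with $c\equiv0$, and $N=n$ otherwise.
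\end{proposition}

\begin{proof}
We have $\im R<0$ in $\UH$, and $\partial_wR<0$ on $\Real$ off the poles. Hence the zeros $\xi_l(t)$ of $R(\cdot,t)$ are real and simple. There are $N$ of them (per period in Case I), and they are real-analytic in $t$.

A point $w_1\in\UH$ is omitted by $\hat f$ if and only if the solution of $\dot w=G(w,t)$, $w(t_1)=w_1$, ceases to exist in $\UH$ as $t$ decreases to some $t'\in[t_0,t_1)$. Away from the points $\xi_l$, the field $G$ is holomorphic, real on $\Real$, and $O(1+|w|)$. So the solution can neither escape to infinity nor reach another real point, and therefore $w(t)\to\xi_l(t')$ for some $l$ as $t\downarrow t'$.

Fix $l$ and $t_*\in[t_0,t_1]$. Near $(\xi_l(t_*),t_*)$ the equation $dt/dw=R(w,t)$ is regular. It has a holomorphic first integral $I(w,t)$ with $I(\xi_l(t_*),t)=t$. This integral is real for real arguments, with $\partial_tI>0$ and $\partial_wI=-R\,\partial_tI$. Thus $I(\cdot,t)$ has a non-degenerate minimum on $\Real$ at $\xi_l(t)$, and
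$$
I(w,t)=L(t)+Z(w,t)^2,\qquad L(t):=I(\xi_l(t),t),\qquad L'>0,
$$
where $Z(\cdot,t)$ is a local conformal coordinate, real and increasing on $\Real$. Consequently, for each $t'$ near $t_*$ exactly one solution in $\UH$ issues from $\xi_l(t')$ at time $t'$. It is given by $Z(w,t)=i\sqrt{L(t)-L(t')}$. Let $\gamma_l(t')$ be its value at time $t_1$.

At a fixed time $t$ near $t_*$, the solutions with $t'<t$ fill an analytic arc on which $Z(\cdot,t)\in i\Real$. The flow from $t$ to $t_1$ is conformal in $\UH$, so $\gamma_l$ is a regular analytic curve. Taking $t_*=t=t_1$, we see that it meets $\Real$ orthogonally at $\xi_l(t_1)$. By uniqueness of solutions, different pairs $(l,t')$ give different points $\gamma_l(t')$. Hence $\UH\setminus\hat f(\UH)$ is the disjoint union of the slits $\gamma_l$. In Case I they are permuted freely by the translations in $2\pi\mathbb Z$. It remains to apply~$\Pi$.
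\end{proof}

\section{Proof of the main results}

\subsection{An integral identity}

\begin{lemma}\label{closed}
We have $\dv(m^2\nabla u_j)=0$, and the form \eqref{g} is closed. In Case B, formulas \eqref{elem} hold and
\begin{equation}\label{dgB}
dg_{jk}=-\frac{r_jr_k}{y}\,\im\frac{d\zeta}{(\zeta-s_j)(\zeta-s_k)},\qquad r_j:=|\zeta-s_j|.
\end{equation}
\end{lemma}

\begin{proof}
In Case B, $\psi^2=y/|\zeta|^2$. In Case I, $\psi^2=\sinh y/\big(2(\cosh y-\cos x)\big)$. Thus $|\nabla\psi^2|=|\chi'|=\psi^2/\varkappa$, where $\varkappa=y$ or $\varkappa=\sinh y$, respectively. Since $\psi^2$ is harmonic, $\Delta\psi=-\psi/(4\varkappa^2)$. Also $m''=-m/(4\varkappa^2)$; in Case I this follows by averaging over~$x$. Therefore
$$
\partial_x\dv(m^2\nabla u)=\dv\big(m^2\nabla(\psi/m)\big)=m\,\Delta\psi-\psi\, m''=0.
$$
The function $\dv(m^2\nabla u)$ is odd in $x$, so it vanishes, and the same holds for each $u_j$. The exterior derivative of the right-hand side of \eqref{g} is
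$$
\big(\partial_xu_k\,\dv(m^2\nabla u_j)+\partial_xu_j\,\dv(m^2\nabla u_k)\big)\,dx\wedge dy=0.
$$

In Case B the formulas for $h$ and $u_j$ are immediate, and $\partial_xu_j=1/(y\cosh u_j)$, $\partial_yu_j=-(\tanh u_j)/y$. Both \eqref{g} and the differential of $\log y+2\log\cosh\frac{u_j+u_k}2$ are then equal to
$$
\frac{(\sinh u_j+\sinh u_k)\,dx+(1-\sinh u_j\sinh u_k)\,dy}{y\cosh u_j\cosh u_k}.
$$
Substituting $\sinh u_j=(x-s_j)/y$ and $\cosh u_j=r_j/y$ gives \eqref{dgB}.
\end{proof}

Fix $\zeta_0,\zeta_1\in\UH$ with $y_1>y_0$ and put
$$
v_j:=u_j-u_j(\zeta_0)-\frac{[u_j]}{[h]}\,\big(h-h(\zeta_0)\big).
$$
This function vanishes at $\zeta_0$ and $\zeta_1$. Moreover, $\partial_xv_j=\psi_j/m>0$, and $v_j\to\pm\infty$ as $x\to\pm\infty$.

\begin{lemma}\label{key}
Let $\zeta(t)$ be an absolutely continuous path in $\UH$ from $\zeta_0$ to $\zeta_1$. Suppose that $\dot y>0$ a.e.\ on $E:=\{t\colon\dot\zeta\ne0\}$ and that $|\dot\zeta|^2/\dot y$ is integrable on $E$. Then
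\begin{equation}\label{id}
\int_E\psi_j\psi_k\,\frac{|\dot\zeta|^2}{\dot y}\,dt=Q_{jk}+\int_E\frac{\dot v_j\,\dot v_k}{\dot h}\,dt,
\end{equation}
where dots denote derivatives along the path. Moreover, $Q_{jk}\ge c_k\,\psi_j(\zeta_0)$ with $c_k>0$ independent of $j$. In particular, $Q_{jk}>0$.
\end{lemma}

\begin{proof}
We have $\dot h=\dot y/m^2$. By \eqref{g}, the terms containing $\partial_yu_j$ or $\partial_yu_k$ cancel in $\dot h\,\dot g_{jk}+\dot u_j\dot u_k$. Hence, for any tangent vector $\dot\zeta$,
\begin{equation}\label{pointwise}
\dot h\,\dot g_{jk}+\dot u_j\dot u_k=\partial_xu_j\,\partial_xu_k\,(\dot x^2+\dot y^2)=\frac{\psi_j\psi_k}{m^2}\,|\dot\zeta|^2 .
\end{equation}
Divide by $\dot h$, substitute $\dot u_j=\dot v_j+\dot h\,[u_j]/[h]$, and integrate over $E$. Since $[v_j]=[v_k]=0$, we get \eqref{id}.

The set $\{v_k=0\}$ is a smooth graph $x=x(y)$ through $\zeta_0$ and $\zeta_1$. Along it, \eqref{id} gives $Q_{jk}=\int_{y_0}^{y_1}\psi_j\psi_k\,(1+x'^2)\,dy$. Now apply Harnack's inequality to $\psi_j^2$.
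\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\textit{Necessity.} We may assume that $J$ is finite. Let $f\in\U(T)$. By Remark~\ref{adm}, $\hat f$ is the end map of a $T$-admissible field $G$. Let $\zeta(t)$ be the trajectory from $\zeta_0$ to $\zeta_1:=\hat f(\zeta_0)$.

By Lemma~\ref{herg}, the set $E=\{\dot\zeta\neq0\}$ coincides up to a null set with $\{t\colon G(\cdot,t)\not\equiv0\}$, and $\dot y>0$ a.e.\ on $E$. Since $T_1>0$, this set has positive measure, so $y_1>y_0$. For real $a_j$ put
$$
\Psi:=\sum_ja_j\psi_j,\qquad W:=\sum_ja_jv_j .
$$
By the Cauchy--Schwarz inequality and \eqref{inf}, a.e.\ on $E$,
\begin{equation}\label{CS}
\Psi^2\le\Big(\sum_ja_j^2\lambda_j\Big)\Big(\sum_j\frac{\psi_j^2}{\lambda_j}\Big)\le\Big(\sum_ja_j^2\lambda_j\Big)\frac{\dot y}{|\dot\zeta|^2}.
\end{equation}
The choice $a=(1,0,\dots,0)$ shows that $|\dot\zeta|^2/\dot y$ is integrable on $E$. So Lemma~\ref{key} applies, and
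\begin{equation}\label{chain}
\sum_jT_ja_j^2\ \ge\ \int_E\Psi^2\,\frac{|\dot\zeta|^2}{\dot y}\,dt\ =\ \sum_{j,k}Q_{jk}a_ja_k+\int_E\frac{\dot W^2}{\dot h}\,dt .
\end{equation}
Thus $\zeta_1\in V(\zeta_0,T)$.

\medskip
\textit{Sufficiency.} Let $\zeta_1\in V(\zeta_0,T)$.

\textit{Step 1: the weights.} There are $a_j>0$ such that
\begin{equation}\label{schur}
\sum_kQ_{jk}a_k\le T_ja_j\qquad\text{for all }j\in J.
\end{equation}
If $J$ is finite, take the Perron eigenvector of $(Q_{jk}/T_j)$. Its eigenvalue is at most~$1$ because $\diag(T_j)-Q\succeq0$. If $J$ is infinite, take such a vector $a^{(n)}$ for the first $n$ indices, with $a_1^{(n)}=1$. Then $Q_{k1}/T_k\le a_k^{(n)}\le T_1/Q_{1k}$ for $k\le n$. A diagonal subsequence and Fatou's Lemma give \eqref{schur}.

\textit{Step 2: the path.} Define $\Psi$ and $W$ with these weights. For infinite $J$ we must check convergence. Put $\delta_j:=\psi_j(\zeta_0)$. By Lemma~\ref{key} and \eqref{schur} with $j=1$, we have $\sum_ja_j\delta_j<\infty$.

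Fix a closed rectangle in $\UH$, with sides parallel to the axes, containing $\zeta_0$ and $\zeta_1$. The following bounds hold on it uniformly in $j$. By Harnack's inequality, $\psi_j=O(\delta_j)$, and $|\nabla\psi_j|\le\psi_j/(2y)=O(\delta_j)$. Hence $\partial_xv_j=O(\delta_j)$. By Lemma~\ref{closed},
$$
\nabla(m^2\partial_yv_j)=m^2\big(\partial_y(\psi_j/m),\,-\partial_x(\psi_j/m)\big)=O(\delta_j).
$$
Since $v_j(\zeta_1)=0$, we have $v_j(x_0+iy_1)=O(\delta_j)$. As $v_j(\zeta_0)=0$, the Mean Value Theorem gives $\partial_yv_j=O(\delta_j)$ at one point, and hence on the whole rectangle.

Thus the series for $\Psi$, $W$ and $\nabla W$ converge locally uniformly. Since $\partial_xW\ge a_1\partial_xv_1$, the set $\{W=0\}$ is a $C^1$ graph through $\zeta_0$ and $\zeta_1$. We write it as $\gamma(y)=x(y)+iy$ and use $y\in[y_0,y_1]$ as time.

\textit{Step 3: the field.} With all functions evaluated at $\gamma(y)$, put
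$$
\lambda_j^*(y):=\frac{\psi_j\,\Psi}{a_j}\,|\gamma'|^2,\qquad\text{so that}\qquad\sum_j\frac{\psi_j^2}{\lambda_j^*}=\frac1{|\gamma'|^2}.
$$
Multiply \eqref{id} by $a_k$ and sum over $k$. Since $W=0$ on $\gamma$, we obtain
$$
T_j^*:=\int_{y_0}^{y_1}\lambda_j^*\,dy=\frac1{a_j}\sum_kQ_{jk}a_k\le T_j .
$$
Set $\lambda_j:=\lambda_j^*\,T_j/T_j^*\ge\lambda_j^*$ and define $G^*$ by
\begin{equation}\label{field}
\frac1{G^*(w,y)}:=\frac1{\gamma'(y)}+\sum_j\frac{\chi(w-s_j)-\chi(\gamma(y)-s_j)}{\lambda_j(y)}.
\end{equation}
The series converges locally uniformly in $w\in\UH$, by Harnack's inequality and the bound $|\chi'(w)|\le\psi(w)^2/\im w$. Since $\im\gamma'=1$,
\begin{equation}\label{imfield}
\im\frac{-1}{G^*(w,y)}=\Big(\frac1{|\gamma'|^2}-\sum_j\frac{\psi_j(\gamma)^2}{\lambda_j}\Big)+\sum_j\frac{\psi_j(w)^2}{\lambda_j},
\end{equation}
and the term in parentheses is non-negative. Hence $G^*(\cdot,y)\in\mathcal G$. By \eqref{atom} and \eqref{imfield}, the angular limit of $G^*(w,y)/(w-s_j)$ at $s_j$ is $\lambda_j(y)$, whose integral is $T_j$.

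Finally, $G^*(\gamma(y),y)=\gamma'(y)$ is bounded. Together with $\im G^*\ge0$, this shows that $G^*$ is bounded on compact subsets of $\UH$, uniformly in $y$. So $G^*$ is $T$-admissible and $\gamma$ is one of its trajectories. By Remark~\ref{adm}, its end map is the lift of some $f\in\U(T)$, and $\hat f(\zeta_0)=\zeta_1$. \qed

\subsection{Proof of Theorem~\ref{extremal} and Corollary~\ref{cor}}

(i) The Perron eigenvalue is simple, so $\Lambda$ is real-analytic in the half-plane $\{y_1>y_0\}$. Normalize $a$ by $\sum_jT_ja_j^2=1$. Differentiating with respect to $\zeta_1$ and using \eqref{g}, we find
$$
d\Lambda=\sum_{j,k}a_ja_k\,dQ_{jk}=m^2\big((W_x^2-W_y^2)\,dy_1-2W_xW_y\,dx_1\big),
$$
where the partial derivatives of $W=\sum_ja_jv_j$ are evaluated at $\zeta_1$. As $W_x>0$, the function $\Lambda$ has no critical points. Hence $\Gamma$ is a real-analytic curve without closed components, and $\Lambda-1$ changes sign across it.

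The set $V(\zeta_0,T)$ is bounded, by Theorem~\ref{main} and Julia's inequality for $\hat f$ at $s_1$. If $\zeta_1$ tends to a point of the line $y=y_0$ other than $\zeta_0$, then $\Lambda\ge Q_{11}/T_1\to\infty$. Therefore both ends of each component of $\Gamma$ tend to $\zeta_0$.

Write $\zeta_1=\zeta_0+\varepsilon e^{i\theta}$. The functions $\varepsilon^{-2}[h]\,Q_{jk}$ are real-analytic in $(\varepsilon,\theta)$ up to $\varepsilon=0$. By \eqref{pointwise}, at $\varepsilon=0$ they form the rank-one matrix $(\psi_j\psi_k/m^2)(\zeta_0)$. So the largest eigenvalue stays simple, and $\varepsilon^{-2}[h]\Lambda$ is positive and real-analytic for small~$\varepsilon$. The equation $\Lambda=1$ thus takes the form $\sin\theta=\varepsilon A(\varepsilon,\theta)$ with $A>0$ real-analytic. It has exactly two branches, at $\theta=0$ and $\theta=\pi$. Hence $\Gamma$ is a single arc, and (i) follows.

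\smallskip
(ii) Let $\Lambda(\zeta_1)=1$. Then $T_j^*=T_j$ and $\lambda_j=\lambda_j^*$ in the construction of $G^*$. Suppose that $f\in\U(T)$ satisfies $\hat f(\zeta_0)=\zeta_1$, and let $G$ be a $T$-admissible field with end map $\hat f$.

Apply \eqref{chain} to the Perron vector. We see that $\dot W=0$ a.e., so $\zeta(t)=\gamma(y(t))$. We also see that both inequalities in \eqref{CS} are equalities a.e.\ on $E$. The first equality says that $a_j\lambda_j(t)/\psi_j$ does not depend on $j$. The second then gives $\lambda_j(t)=\dot y(t)\,\lambda_j^*(y(t))$. By the equality case of Lemma~\ref{herg}, $G(\cdot,t)$ is determined by these numbers and by its value $\dot y\,\gamma'(y)$ at $\gamma(y)$. Hence
$$
G(\cdot,t)=\dot y(t)\,G^*(\cdot,y(t))
$$
a.e.\ on $E$, while both sides vanish a.e.\ off $E$. So $G$ and $G^*$ have the same end map, which proves uniqueness.

The path $\gamma$ is real-analytic and the term in parentheses in \eqref{imfield} vanishes. Thus $G^*$ has the form required in Proposition~\ref{slits}. In Case B, put $\alpha:=\sum_ja_j[u_j]/[h]$. Differentiating $W(\gamma(y))=0$ gives $\sqrt y\,\Psi\,x'=\alpha+\sum_ja_j(x-s_j)/r_j$. Since $\psi_j=\sqrt y/r_j$, it follows that
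$$
c(y)=\frac{x'}{|\gamma'|^2}-\sum_j\frac{x-s_j}{\lambda_j^*\,r_j^2}=\frac{\alpha}{\sqrt y\,\Psi\,|\gamma'|^2}.
$$
So $c\equiv0$ if $\zeta_1$ is exceptional, and $c$ has no zeros otherwise. Proposition~\ref{slits} now gives~(ii).

\smallskip
(iii) In Case B, $1/G^*(w,y)=c(y)+\sum_j1/\big(\lambda_j(y)(w-s_j)\big)$ with a complex $c(y)$. By \cite[Theorem~1.1]{BCDG}, the formula for the angular derivative in Theorem~\ref{param} is also valid at~$\tau$. It reads
$$
\log f'(\tau)=-\int_{y_0}^{y_1}\anglim_{w\to\infty}\frac{G^*(w,y)}{w}\,dy.
$$
Hence $f'(\tau)=1$ if $c$ has no zeros, and $f'(\tau)<1$ if $c\equiv0$. If $\Lambda(\zeta_1)<1$, then $\im c<0$ by \eqref{imfield}. If $\Lambda(\zeta_1)=1$, then $f$ is unique and $c$ was computed above. This proves~(iii).

\smallskip
The inequality in Corollary~\ref{cor} follows from Theorem~\ref{main} with $T_j:=\log f'(\sigma_j)$. Equality holds if and only if $a$ lies in the kernel of $\diag(T_j)-Q$, that is, $T_j=\sum_kQ_{jk}a_k/a_j$ for all $j$. For these $T_j$, the vector $a$ is a positive eigenvector of $(Q_{jk}/T_j)$ with eigenvalue~$1$. So $\Lambda(\zeta_1)=1$, and (ii) applies. \qed

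\subsection{Proof of Theorem~\ref{pick}}

Map $\UD$ onto $\UH$ by a M\"obius transformation taking $\sigma_*$ to $\infty$. Let $\zeta_0,\zeta_1,s_j$ be the images of $z_0,w_0,\sigma_j$. We use the functions \eqref{elem}.

Let $\phi_{jk}$ be the angle subtended at $\zeta$ by the segment between $s_j$ and $s_k$. It equals $\pi$ times the harmonic measure of this segment. From \eqref{elem} we get $e^{g_{jk}}=r_jr_k\cos^2(\phi_{jk}/2)/y$, and $r_jr_k\sin\phi_{jk}=y|s_j-s_k|$. Hence
\begin{equation}\label{harm}
e^{-g_{jj}}=\frac y{r_j^2},\qquad e^{-g_{jk}}=\frac{2\tan(\phi_{jk}/2)}{|s_j-s_k|}\ \ (j\ne k),\qquad e^{-u_j}=\tan\frac{\arg(\zeta-s_j)}2 .
\end{equation}
In particular, $M=\diag(T_j)-([g_{jk}])$.

\smallskip
(i) Let $f$ be a solution. Take the field given by Theorem~\ref{param} and transfer it to a field $G$ on $\UH$. Let $\zeta(t)$ be the trajectory from $\zeta_0$ to $\zeta_1$. Fix $t$ outside a null set, and let $l$ be the affine function with real coefficients such that $l(\zeta)=\dot\zeta$. Since $-l$ generates a group of automorphisms of $\UH$, the function $G-l$ is a generator vanishing at $\zeta$. By the Berkson--Porta formula,
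$$
q(w):=\frac{G(w,t)-l(w)}{(w-\zeta)(w-\overline\zeta)}
$$
is holomorphic in $\UH$ with $\im q\ge0$. So its Pick matrix $\big((q(w_j)-\overline{q(w_k)})/(w_j-\overline{w_k})\big)$ at the points $w_j=s_j+i\varepsilon$ is positive semidefinite. For real $w$ we have $l(w)/|w-\zeta|^2=y^{-1}\im\big(\dot\zeta/(w-\zeta)\big)$. Thus, as $\varepsilon\to0$, the entries tend to
$$
\frac{\delta_{jk}\lambda_j}{r_j^2}+\frac1y\im\frac{\dot\zeta}{(\zeta-s_j)(\zeta-s_k)}=\frac{\delta_{jk}\lambda_j-\dot g_{jk}}{r_jr_k},
$$
where we used \eqref{dgB}. Hence $\diag(\lambda_j)-(\dot g_{jk})\succeq0$. Integrating in $t$ and using $\int\lambda_j\,dt\le T_j$ gives $M\succeq0$.

\smallskip
(ii) By Remark~\ref{compact}, it suffices to prove the second assertion. So let all $T_j>0$ and let $M$ be positive definite. If $w_0=z_0$, take any $f\in\U(T)$ with $\tau=z_0$; this class is non-empty by Theorem~\ref{extremal}. Let $w_0\ne z_0$. We may assume $n\ge2$, since an extra point with a sufficiently large $T_j$ keeps $M$ positive definite. We shall find a boundary Denjoy--Wolff point for which Theorem~\ref{main} applies.

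The measure $\nu:=\omega(w_0,\cdot)-\omega(z_0,\cdot)$ has total mass zero. Its density is positive on an open arc and negative off the closure of that arc. Choose $\sigma_*$ off this closure, so that in $\UH$ the arc becomes a bounded interval $(p_-,p_+)$.

For $s,p\in\Real$, let $N(s,p)$ be the increment $[g_{12}]$ computed from \eqref{elem} with $s,p$ in place of $s_1,s_2$. The function $N$ is continuous. By \eqref{harm}, $N(p,p)<0$ on $(p_-,p_+)$ and $N(p_\pm,p_\pm)=0$. For $s\ne p$, the sign of $N(s,p)$ is opposite to that of the $\nu$-measure of the segment between $s$ and $p$. It follows that
\begin{equation}\label{signs}
\sgn N(s,p_\pm)=\pm\sgn(s-p_\pm).
\end{equation}

For $p\in(p_-,p_+)$ put
$$
N^p_{jk}:=N(s_j,s_k)+\frac{N(s_j,p)\,N(s_k,p)}{|N(p,p)|},\qquad \epsilon_j:=\sgn(s_j-p).
$$
Take $p$ as the Denjoy--Wolff point, that is, apply the change of variable $w\mapsto1/(p-w)$, and consider the points $s_j\ne p$. By \eqref{harm} and the conformal invariance of harmonic measure, the new increments $[h]$, $[u_j]$, $[g_{jk}]$ are $|N(p,p)|$, $\epsilon_jN(s_j,p)$, $\epsilon_j\epsilon_kN(s_j,s_k)$. So the matrix $Q$ of Theorem~\ref{main} has entries $\epsilon_j\epsilon_kN^p_{jk}$, and these are positive. If $p=s_j$, then the $j$th row and column of $N^p$ vanish.

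Consequently, for every $p\in(p_-,p_+)$, the largest eigenvalue $\Lambda_p$ of $(N^p_{jk}/T_j)$ is positive and simple. It has a unique eigenvector $a(p)$ with $\sum_jT_ja_j^2=1$ and $\sgn a_j=\epsilon_j$. Both $\Lambda_p$ and $a(p)$ are continuous in $p$. Put
$$
\beta(p):=\sum_ja_j(p)\,N(s_j,p).
$$
As $p\to p_\pm$, the matrix $|N(p,p)|\,N^p$ tends to $(b_jb_k)$, where $b_j:=N(s_j,p_\pm)$. Here $b\ne0$, by \eqref{signs} and because $n\ge2$. So every limit point of $a(p)$ has the form $(\kappa b_j/T_j)$ with $\kappa\neq0$, and $\pm\kappa>0$ by \eqref{signs}. Hence $\beta$ is positive near $p_+$ and negative near $p_-$.

Take $p$ with $\beta(p)=0$. Since $M$ is positive definite,
$$
\Lambda_p=\sum_{j,k}N^p_{jk}a_ja_k=\sum_{j,k}N(s_j,s_k)\,a_ja_k<\sum_jT_ja_j^2=1 .
$$
Moving $p$ slightly, we may assume that it differs from all $s_j$ and that still $\Lambda_p<1$. Theorem~\ref{main} now provides the required $f$.

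\smallskip
(iii) It suffices to consider three points, since further points with large $T_j$ can be added. We work in $\UH$ with the fixed points $\infty,-1,1$. Let $S:=-T_1>0$, and attach to these points the numbers $-S,2S,2S$. Let $\zeta(t):=\sqrt{1+ie^{2t}}$, taken in the first quadrant, so that $\dot\zeta=\zeta-1/\zeta$. Take $\zeta(0)$ and $\zeta(S)$ as the images of $z_0$ and $w_0$.

Let $u_j$ and $g_{jk}$ be the functions \eqref{elem} for the points $-1$ and $1$, and choose $\sigma_*$ in $(1,\infty)$. By \eqref{harm},
$$
M=\int_0^S\begin{pmatrix}\dot h-1&-\dot u_k\\-\dot u_j&2\delta_{jk}-\dot g_{jk}\end{pmatrix}dt .
$$
Using $\dot x=x(1-|\zeta|^{-2})$, $\dot y=y(1+|\zeta|^{-2})$ and \eqref{dgB}, we find that the integrand equals $\mathbf e\,\mathbf e^{\mathsf T}$, where
$$
\mathbf e:=|\zeta|^{-1}\big(1,\ |\zeta+1|,\ -|\zeta-1|\big)^{\mathsf T}.
$$
If $M$ were singular, the functions $1$, $|\zeta+1|$, $|\zeta-1|$ would be linearly dependent on $[0,S]$, and by analyticity on all of $\Real$. Letting $t\to+\infty$, we see that $|\zeta+1|-|\zeta-1|$ would then be constant. But this difference tends to $\sqrt2$ as $t\to+\infty$ and to $2$ as $t\to-\infty$.

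Thus $M$ is positive definite, and it remains so when $2S$ is replaced by $2S-\varepsilon$ with a small $\varepsilon>0$. A solution of \eqref{P} with the new data would have its Denjoy--Wolff point at the first of the three points. Then \eqref{CPineq} would give $2/(2S-\varepsilon)\le1/S$, which is false. \qed

\begin{thebibliography}{99}

\bibitem{Abate} M.~Abate, \textit{Iteration theory of holomorphic maps on taut manifolds}, Mediterranean Press, Rende, 1989.

\bibitem{AV} J.\,M.~Anderson, A.~Vasil'ev, \textit{Lower Schwarz--Pick estimates and angular derivatives}, Ann. Acad. Sci. Fenn. Math. \textbf{33} (2008), 101--110.

\bibitem{BCD} F.~Bracci, M.\,D.~Contreras, S.~D\'\i az-Madrigal, \textit{Continuous semigroups of holomorphic self-maps of the unit disc}, Springer, Cham, 2020.

\bibitem{BCDG} F.~Bracci, M.\,D.~Contreras, S.~D\'\i az-Madrigal, P.~Gumenyuk, \textit{Boundary regular fixed points in Loewner theory}, Ann. Mat. Pura Appl. \textbf{194} (2015); arXiv:1303.5216.

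\bibitem{CDG} M.\,D.~Contreras, S.~D\'\i az-Madrigal, P.~Gumenyuk, \textit{Infinitesimal generators of semigroups with prescribed boundary fixed points}, Anal. Math. Phys. \textbf{10} (2020); arXiv:2003.02896.

\bibitem{CP} C.\,C.~Cowen, Ch.~Pommerenke, \textit{Inequalities for the angular derivative of an analytic function in the unit disk}, J. London Math. Soc. (2) \textbf{26} (1982), 271--289.

\bibitem{FLSV} A.~Frolova, M.~Levenshtein, D.~Shoikhet, A.~Vasil'ev, \textit{Boundary distortion estimates for holomorphic maps}, Complex Anal. Oper. Theory \textbf{8} (2014); arXiv:1309.3074.

\bibitem{Gor} V.\,V.~Goryainov, \textit{Evolution families of conformal mappings with fixed points and the L\"owner--Kufarev equation}, Sb. Math. \textbf{206} (2015), 33--60.

\bibitem{G1} P.~Gumenyuk, \textit{Parametric representation of univalent functions with boundary regular fixed points}, Constr. Approx. \textbf{46} (2017); arXiv:1603.04043.

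\bibitem{G2} P.~Gumenyuk, \textit{Parametric representations and boundary fixed points of univalent self-maps of the unit disk}, arXiv:1702.00344.

\bibitem{GP} P.~Gumenyuk, D.~Prokhorov, \textit{Value regions of univalent self-maps with two boundary fixed points}, Ann. Acad. Sci. Fenn. Math. \textbf{43} (2018), 451--462; arXiv:1703.05835.

\bibitem{PV} Ch.~Pommerenke, A.~Vasil'ev, \textit{Angular derivatives of bounded univalent functions and extremal partitions of the unit disk}, Pacific J. Math. \textbf{206} (2002), 425--450.

\end{thebibliography}

\end{document}
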